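# A short proof of Bayesian adaptation and model selection

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider density estimation with a prior that first selects one of countably many models and then a density within that model. Ghosal, Lember and van der Vaart gave conditions under which the posterior distribution contracts at the rate of the best model. We give a short, self-contained proof of their theorem, with the original hypotheses and constants. The proof applies Walker's square root bound once, to the whole posterior, and then sums a geometric series. It uses no tests, and the same calculation serves for large and small models. The outcome is a finite-sample inequality, which also yields the companion theorems on the parametric rate and on model selection.

## 1. Introduction

A statistician who does not know how regular a density is can specify a model for each level of regularity and place a prior on the levels. Given models $\mathcal P_{n,\alpha}$, priors $\Pi_{n,\alpha}$ on these models and weights $\lambda_{n,\alpha}$, with $\alpha$ in a countable set $A_n$, this leads to the prior

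$$\Pi_n=\sum_{\alpha\in A_n}\lambda_{n,\alpha}\Pi_{n,\alpha}.\tag{1.1}$$

The procedure adapts if its posterior contracts to the true density as fast as the posterior based on the best single model. The main result of Ghosal et al. [2008], their Theorem 2.1, establishes adaptation under a local entropy bound and bounds on ratios of prior masses. Our aim is to prove this theorem by a short and elementary argument.

The original proof obtains weighted tests from the minimax theorem. It combines them over balls, then over shells, and then over models. The two kinds of error are bounded separately, and so are the contributions of large and small models.

An approach to posterior asymptotics without tests, based on square roots of integrated likelihood ratios, is due to Walker [2004]. It was developed for rates in a single model by Walker et al. [2007] and Martin and Hong [2012]. The work closest to ours is Xing [2008], who applies this approach to the prior (1.1). Xing splits the numerator of the posterior into three parts. Two are bounded through fractional moments and the Hausdorff $\alpha$-entropy, with the help of results from earlier papers, and the third through its mean. Xing's conclusion holds almost surely, but it does not contain the theorem of Ghosal et al. [2008]. It requires a rate no faster than $\sqrt{(\log n)/n}$, other neighbourhoods of the true density, a summable version of condition (2.4) below, and other conditions on the constants.

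We use Walker's idea as well, and our two lemmas are known; we include their short proofs. The contribution is to show that a single geometric series leads from these lemmas to the theorem in its original form. We regard the expected square root of the numerator as a subadditive function on sets of pairs $(\alpha,p)$. We cut each model into shells on which $n$ times the squared distance to the true density varies by one. The prior mass bound changes by only a constant factor across such a shell. This leaves enough room to bound the prior mass of each covering ball by that of the whole shell, and still reach the original constants. Tests, the minimax theorem, Hausdorff entropy and separate estimates for the two classes of models all become unnecessary.

Sections 2 and 3 state the theorems on adaptation and model selection. Section 4 contains the complete proofs, and Section 5 some remarks on the constants.

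### 1.1. Notation

The observations $X_1,\dots,X_n$ are i.i.d. with law $P_0$ and density $p_0$ relative to a measure $\mu$. We write $Pf$ for $\int f\,dP$. The Hellinger distance is $h(p,q)=\|\sqrt p-\sqrt q\|_2$, so that $P_0\sqrt{q/p_0}=1-h^2(q,p_0)/2$. We fix a distance $d\le h$ on the set of densities whose balls are convex. The least number of $d$-balls of radius $\varepsilon$ that cover $\mathcal P$ is denoted by $N(\varepsilon,\mathcal P,d)$; the centres need not lie in $\mathcal P$. On every model the map $(x,p)\mapsto p(x)$ and the $d$-balls are assumed measurable.

Each model comes with a number $\varepsilon_{n,\alpha}>0$, its rate, and with the neighbourhoods

$$B_{n,\alpha}(\varepsilon)=\Big\{p\in\mathcal P_{n,\alpha}: P_0\log\frac{p_0}{p}\le\varepsilon^2,\ P_0\Big(\log\frac{p_0}{p}\Big)^2\le\varepsilon^2\Big\},$$

$$C_{n,\alpha}(\varepsilon)=\{p\in\mathcal P_{n,\alpha}: d(p,p_0)\le\varepsilon\}.$$

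We view (1.1) as a probability measure on the set $\Theta_n$ of pairs $(\alpha,p)$ with $p\in\mathcal P_{n,\alpha}$. For measurable $U\subset\Theta_n$ the posterior is

$$\Pi_n(U|X_1,\dots,X_n)=\frac{Z_n(U)}{Z_n(\Theta_n)},\qquad Z_n(U)=\int_U\ell_n(p)\,d\Pi_n,\qquad \ell_n(p)=\prod_{i=1}^n\frac{p}{p_0}(X_i).$$

It may be defined arbitrarily if $Z_n(\Theta_n)=0$. Its marginals are the posterior distributions of the density and of the model index.

## 2. Adaptation

Fix $\beta_n\in A_n$, the index of a best model, and a constant $H\ge1$. We write $\alpha<\beta_n$ if $\varepsilon_{n,\alpha}^2>H\varepsilon_{n,\beta_n}^2$, and $\alpha\gtrsim\beta_n$ otherwise. These are the large and the small models, respectively. Set

$$J_n=n\varepsilon_{n,\beta_n}^2,\qquad \pi_n=\lambda_{n,\beta_n}\Pi_{n,\beta_n}\big(B_{n,\beta_n}(\varepsilon_{n,\beta_n})\big).$$

The conditions are those of Ghosal et al. [2008]. The first bounds the local entropy of the models:

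$$\sup_{\varepsilon\ge\varepsilon_{n,\alpha}}\log N\big(\varepsilon/3,C_{n,\alpha}(2\varepsilon),d\big)\le E_\alpha n\varepsilon_{n,\alpha}^2,\qquad\alpha\in A_n.\tag{2.1}$$

The next two compare the prior masses of balls with $\pi_n$, which is understood to be positive. For given numbers $\mu_{n,\alpha}$ and all real $i\ge I$,

$$\pi_n^{-1}\lambda_{n,\alpha}\Pi_{n,\alpha}\big(C_{n,\alpha}(i\varepsilon_{n,\alpha})\big)\le\mu_{n,\alpha}e^{Li^2n\varepsilon_{n,\alpha}^2},\qquad\alpha<\beta_n,\tag{2.2}$$

$$\pi_n^{-1}\lambda_{n,\alpha}\Pi_{n,\alpha}\big(C_{n,\alpha}(i\varepsilon_{n,\beta_n})\big)\le\mu_{n,\alpha}e^{Li^2n\varepsilon_{n,\beta_n}^2},\qquad\alpha\gtrsim\beta_n.\tag{2.3}$$

The last says that the large models carry little mass near $p_0$:

$$R_n(IB)=o(e^{-2J_n}),\qquad\text{where}\quad R_n(M)=\pi_n^{-1}\sum_{\alpha<\beta_n}\lambda_{n,\alpha}\Pi_{n,\alpha}\big(C_{n,\alpha}(M\varepsilon_{n,\alpha})\big).\tag{2.4}$$

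Throughout, $E$ and $\underline E$ are finite constants with $E_\alpha\varepsilon_{n,\alpha}^2\le E\varepsilon_{n,\beta_n}^2$ for $\alpha\gtrsim\beta_n$ and $E_\alpha\le\underline E$ for $\alpha<\beta_n$. If there are no large models, then $\underline E=0$. We put $K=1/9$, the value of the testing constant given by Ghosal et al. [2008].

**Theorem 2.1** (Ghosal et al. [2008]). *Let (2.1)–(2.4) hold for positive constants $B,E_\alpha,L$, $H\ge1$ and $I>2$ with*

$$B>\sqrt H,\qquad KB^2>\max(H\underline E,E)+1,\qquad B^2I^2(K-2L)>3.\tag{2.5}$$

*If $\sum_{\alpha}\sqrt{\mu_{n,\alpha}}\le e^{J_n}$ and $J_n\to\infty$, then*

$$P_0^n\Pi_n\big(d(p,p_0)\ge IB\varepsilon_{n,\beta_n}\,\big|\,X_1,\dots,X_n\big)\to0.$$

The parametric rate, for which $J_n=1$, has its own statement.

**Theorem 2.2** (Ghosal et al. [2008]). *Let $\varepsilon_{n,\beta_n}=1/\sqrt n$. For positive constants $B,E_\alpha$, $L<K/2$ and $H\ge 1$, let (2.1)–(2.4) hold for all large $I$. If $\sum_\alpha\sqrt{\mu_{n,\alpha}}=O(1)$, then for any $I_n\to\infty$,*

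$$P_0^n\Pi_n\big(d(p,p_0)\ge I_n\varepsilon_{n,\beta_n}\,\big|\,X_1,\dots,X_n\big)\to0.$$

The original statement of Theorem 2.2 does not repeat that $E$ and $\underline E$ are finite, but the original proof uses this, as does ours.

## 3. Model Selection

Under the same conditions the posterior discards the large models, and also the small models that stay away from $p_0$.

**Theorem 3.1** (Ghosal et al. [2008]). *In the setting of Theorem 2.1,*

$$P_0^n\Pi_n(\alpha<\beta_n\,|\,X_1,\dots,X_n)\to0,$$

$$P_0^n\Pi_n\big(\alpha\gtrsim\beta_n,\ d(p_0,\mathcal P_{n,\alpha})>IB\varepsilon_{n,\beta_n}\,\big|\,X_1,\dots,X_n\big)\to0.$$

*In the setting of Theorem 2.2 the same holds with any $I_n\to\infty$ in place of $IB$.*

Every event in the three theorems is contained in

$$F_n(M)=\big\{(\alpha,p)\in\Theta_n:\ \alpha<\beta_n\ \text{ or }\ d(p,p_0)\ge M\varepsilon_{n,\beta_n}\big\},$$

with $M=IB$ or $M=I_n$. It therefore suffices to bound the posterior mass of this one set.

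## 4. Proof of the main theorems

We fix $n$ and drop it from the notation where possible. For measurable $U\subset\Theta$ define

$$\Psi(U)=P_0^n\sqrt{Z(U)}.$$

The set function $\Psi$ is monotone. It is countably subadditive, because $\sqrt{\sum z_j}\le\sum\sqrt{z_j}$ for $z_j\ge 0$.

The first lemma is a form of Le Cam's inequality for the affinity of mixtures of product measures (Le Cam [1986], p. 477), and is the basic estimate in Walker's approach. The second is Lemma 8.1 of Ghosal et al. [2000].

**Lemma 4.1.** *Let $V$ be a convex set of densities with $h(q,p_0)\ge s\ge0$ for all $q\in V$. If $p\in V$ for all $(\alpha,p)\in U$, then $\Psi(U)\le e^{-ns^2/2}\sqrt{\Pi(U)}$.*

*Proof.* Let $p_1,\dots,p_m\in V$ and $a_1,\dots,a_m\ge0$. By convexity $\sum_j a_jp_j=(\sum_j a_j)\,q$ for some $q\in V$. Since $P_0\sqrt{q/p_0}\le1-s^2/2\le e^{-s^2/2}$,

$$P_0\Big(\sum_j a_j\frac{p_j}{p_0}\Big)^{1/2}\le e^{-s^2/2}\Big(\sum_ja_j\Big)^{1/2}.$$

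Apply this with the weights $a_j\ell_{n-1}(p_j)$ to integrate out $X_n$, and continue with $X_{n-1},\dots,X_1$. This gives

$$P_0^n\Big(\sum_ja_j\ell_n(p_j)\Big)^{1/2}\le e^{-ns^2/2}\Big(\sum_ja_j\Big)^{1/2}.$$

We may assume that $\Pi(U)>0$. Take $a_j=\Pi(U)/m$, and draw $p_1,p_2,\dots$ i.i.d. from $\Pi(\cdot|U)$, independently of the data. By the strong law, applied given the data, $\sum_{j\le m}a_j\ell_n(p_j)\to Z(U)$ almost surely as $m\to\infty$. Fatou's lemma finishes the proof. ∎

**Lemma 4.2.** *For every $c>0$ we have $P_0^n\big(Z(\Theta)<\pi e^{-(1+c)J}\big)\le1/(c^2J)$.*

*Proof.* Let $\nu$ be $\Pi_\beta$ conditioned on $B_\beta(\varepsilon_\beta)$, and let $f=\int\log(p_0/p)\,d\nu(p)$. By Fubini's theorem and Jensen's inequality, $P_0f\le\varepsilon_\beta^2$, $P_0f^2\le\varepsilon_\beta^2$, and

$$Z(\Theta)\ge\pi\int\ell_n\,d\nu\ge\pi e^{-\sum_if(X_i)}.$$

Both the mean and the variance of $\sum_if(X_i)$ are at most $J$, so the claim follows from Chebyshev's inequality. ∎

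The three theorems are consequences of the following inequality.

**Proposition 4.1.** *Let $J\ge1$, $M\ge\sqrt H$ and $0<L<K$. Assume (2.1), and assume (2.2) and (2.3) for $i\ge M$. Put*

$$G=\max(E,\underline E),\qquad\gamma=\tfrac12(K-L)M^2-G,\qquad D=\frac{e^{L/2}}{1-e^{-(K-L)/2}}.$$

*If $\gamma\ge0$, then for every $c>0$,*

$$P_0^n\Pi\big(F(M)\,\big|\,X_1,\dots,X_n\big)\le\frac1{c^2J}+e^{(1+c)J/2}\Big(\sqrt{R(M)}+De^{-\gamma J}\sum_\alpha\sqrt{\mu_\alpha}\Big).\tag{4.1}$$

*Proof.* A probability is at most its square root, so Lemma 4.2 gives

$$P_0^n\Pi\big(F(M)\,\big|\,X_1,\dots,X_n\big)\le\frac1{c^2J}+e^{(1+c)J/2}\,\frac{\Psi(F(M))}{\sqrt\pi}.\tag{4.2}$$

Let $\delta_\alpha=\varepsilon_\alpha$ if $\alpha<\beta$, and $\delta_\alpha=\varepsilon_\beta$ otherwise. Then $n\delta_\alpha^2\ge J$ and $M\delta_\alpha\ge\varepsilon_\alpha$. For every $\alpha$ and every $r\ge M\delta_\alpha$, conditions (2.1)–(2.3) yield

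$$N\big(r/3,C_\alpha(2r),d\big)\le e^{Gn\delta_\alpha^2},\qquad\lambda_\alpha\Pi_\alpha\big(C_\alpha(r)\big)\le\pi\mu_\alpha e^{Lnr^2}.\tag{4.3}$$

Given $\alpha$, define radii and shells, for $k=0,1,2,\dots$, by

$$nr_k^2=M^2n\delta_\alpha^2+k,\qquad S_{\alpha,k}=\{\alpha\}\times\{p\in\mathcal P_\alpha:r_k\le d(p,p_0)<r_{k+1}\}.$$

As $nr_k^2\ge1$, we have $r_{k+1}\le2r_k$. Hence the densities in $S_{\alpha,k}$ are covered by at most $e^{Gn\delta_\alpha^2}$ balls of radius $r_k/3$, each of which may be assumed to meet the shell. Such a ball is convex, and all its elements $q$ satisfy

$$h(q,p_0)\ge d(q,p_0)\ge r_k-2r_k/3=\sqrt K\,r_k.$$

We apply Lemma 4.1 to the part of the shell inside each ball, and bound the prior mass of this part by (4.3) with $r=r_{k+1}$. By subadditivity,

$$\Psi(S_{\alpha,k})\le e^{Gn\delta_\alpha^2}\,e^{-Knr_k^2/2}\,\sqrt{\pi\mu_\alpha}\,e^{L(nr_k^2+1)/2}=\sqrt{\pi\mu_\alpha}\;e^{-\gamma n\delta_\alpha^2}\,e^{L/2}\,e^{-(K-L)k/2}.\tag{4.4}$$

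The sum of this geometric series over $k$ is at most $D\sqrt{\pi\mu_\alpha}\,e^{-\gamma J}$.

A pair in $F(M)$ that lies in no shell has $\alpha<\beta$ and $p\in C_\alpha(M\varepsilon_\alpha)$. These pairs have total prior mass at most $\pi R(M)$. Applying Lemma 4.1 to them, with $s=0$ and $V$ the set of all densities, we conclude that

$$\Psi(F(M))\le\sqrt{\pi R(M)}+De^{-\gamma J}\sum_\alpha\sqrt{\pi\mu_\alpha}.$$

Substitution in (4.2) gives (4.1). ∎

*Proof of Theorem 2.1.* Take $M=IB$, which exceeds both $I$ and $\sqrt H$. By (2.5) we have $L<K$ and $KB^2>G+1$. As $I>2$,

$$2(K-L)M^2=(K-2L)I^2B^2+I^2KB^2>3+4(G+1),$$

which says that $\gamma>7/4$. With $c=1/2$, the right side of (4.1) is at most

$$4/J_n+o(e^{-J_n/4})+De^{-(\gamma-7/4)J_n},$$

and this tends to zero. ∎

*Proof of Theorem 2.2.* Now $J_n=1$. For every large fixed $M$ we have $R_n(M)\to0$, and eventually $F_n(I_n)\subset F_n(M)$. Therefore (4.1) gives

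$$\limsup_n P_0^n\Pi_n\big(F_n(I_n)\,\big|\,X_1,\dots,X_n\big)\le c^{-2}+De^{(1+c)/2-\gamma}\limsup_n\sum_\alpha\sqrt{\mu_{n,\alpha}}.$$

Let $M\to\infty$, so that $\gamma\to\infty$, and then let $c\to\infty$. ∎

*Proof of Theorem 3.1.* The two preceding proofs show that the expected posterior masses of $F_n(IB)$ and $F_n(I_n)$, respectively, tend to zero. These sets contain the events in question. ∎

## 5. Complements

The following remarks are not needed for the proofs.

**Remark 5.1** (Width of the shells). In (4.4) the separation from $p_0$ is measured at the inner radius of a shell and the prior mass at the outer radius. Ghosal et al. [2008] bound the ratio of the two radii by $\sqrt2$, and Xing [2008] uses the ratio $2$. In our calculation these choices would replace $K-L$ by $K-2L$ and $K-4L$, and (2.5) would then not even guarantee $\gamma\ge0$. With the coefficient $K-L$, the last two inequalities in (2.5) add up to the required bound $\gamma>7/4$.

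**Remark 5.2** (Weaker conditions). Inequality (4.1) gives slightly more than was claimed. In Theorem 2.1, with $M=IB\ge\max(I,\sqrt H)$, conditions (2.4) and (2.5) can be replaced by

$$R_n(M)=o\big(e^{-(1+c)J_n}\big),\qquad (K-L)M^2>3+c+2\max(E,\underline E),$$

for some $c>0$. In Theorem 2.2 it suffices that $L<K$. The same relaxations apply to Theorem 3.1.

**Remark 5.3** (Integer multipliers). We took $i$ in (2.2) and (2.3) to be real, as does the original proof, which applies these conditions with the multipliers $\sqrt2\,iB$ and $\sqrt{2/H}\,iB$. Theorem 2.1 remains true if $i$ and $I$ are read as integers. In that case $I\ge3$, so that $KM^2>9(G+1)$ and $M>9$. Rounding upwards gives (2.2) and (2.3) for all real $i\ge M$, with $4L/3$ in place of $L$. Since

$$(K-4L/3)M^2=\tfrac23(K-2L)M^2+\tfrac13KM^2>5+3G,$$

Proposition 4.1 again applies with $\gamma>7/4$.
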